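\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{question}[mydef]{Question}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{remark}[mydef]{Remark}

\newcommand{\nf}{\downarrow}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\LS}{\operatorname{LS}}

\title{A direct proof that forking in AECs is canonical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abstract elementary classes; forking; independence relations; canonicity}

\begin{document}

\begin{abstract}
Boney, Grossberg, Kolesnikov, and Vasey showed that existence, extension, uniqueness, and local character determine an independence relation on an AEC with a monster model. We give a short proof of their theorem, under exactly their hypotheses, from the axioms of an AEC and the homogeneity of the monster model. It neither assumes nor uses symmetry or transitivity, and it needs no counting of types, no order property, and no indiscernibles. The idea is to apply local character to a model that embeds into itself with room to spare.
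\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be an abstract elementary class (AEC) with a monster model. We give elementary proofs of two results of Boney, Grossberg, Kolesnikov, and Vasey \cite{bgkv}:

\begin{enumerate}
  \item\label{intro-canon} Two independence relations with existence, extension, and uniqueness over a model $M$ agree over $M$, provided one of them has local character and has uniqueness over every base (Theorem \ref{canon}). This is their main theorem, \cite[Corollary 5.19]{bgkv}.
  \item\label{intro-sym} These relations are then symmetric over $M$ (Corollary \ref{sym}).
\end{enumerate}

In \cite{bgkv}, (\ref{intro-sym}) is a substantial step towards (\ref{intro-canon}). Here it is a by-product. To explain what is saved, we review the earlier proofs.

Lascar \cite{lascar} characterized forking by its abstract properties in superstable theories, and Harnik and Harrington \cite{hh} did so in stable theories. The proof for AECs in \cite{bgkv} has three stages. First, stability is derived from uniqueness and local character, and is transferred to long tuples by a theorem of Boney \cite{boney}. A result of Shelah \cite[Claim 4.7.2]{sh394}, which rests on the presentation theorem and Morley's method, then excludes the order property. Second, the relation is extended to sets on the right hand side, and symmetry is deduced from the failure of the order property. Third, symmetry, transitivity, and independent sequences give a strong extension property, from which canonicity follows.

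Later proofs change the statement. Vasey \cite[Lemma 9.1]{vasey} has a short argument for sufficiently saturated bases. Kamsma \cite{kamsma} treats simple independence, with symmetry and transitivity among the axioms. Closest to this paper is the proof of Lieberman, Rosick\'y, and Vasey (\cite[Theorem 9.1]{lrv19}, \cite[Theorem A.6]{lrv23}). It works in much more general categories and avoids symmetry, but it assumes that independent amalgams exist over every base and that the relation is transitive on both sides. Its key step uses \emph{left} transitivity, which is not a hypothesis of (\ref{intro-canon}). The only earlier derivation of left transitivity from existence, extension, uniqueness, and local character that we know goes through symmetry \cite[Lemma 5.9, Corollary 5.18]{bgkv}. Thus this route to (\ref{intro-canon}) still needs the first two stages above.

We replace all three stages by two applications of local character. The first is to the union $P$ of a chain of universal extensions. It shows that a small set can be moved, fixing $P$, so that its type over another given small set is realized in $P$ (Lemma \ref{reflect}). The second is to a chain obtained by iterating this, and it finds independent copies of a given model \emph{inside} $P$ (Lemma \ref{inside}). Canonicity follows in a few lines.

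Several ingredients are borrowed, although we prove everything we use. Lemma \ref{nonsplit} is \cite[Lemma 4.2]{bgkv}, a variant of an observation of Shelah. Lemma \ref{self} is the usual argument for the universality of special models \cite{mv} and of limit models. Pulling a type back along an embedding into a universal extension, as in Lemma \ref{reflect}, is how VanDieren extends nonsplitting types \cite[Theorem I.4.10]{vandieren}. The statement of Lemma \ref{inside} is modeled on strong extension \cite[Definition 4.4]{bgkv}, with the two sides exchanged. Applying local character to a long chain built for the purpose is the pattern of Adler's proof of symmetry \cite[Theorem 2.5]{adler} and of \cite{lrv19}. Concluding from one amalgam that is independent in both senses is as in \cite[Lemma A.5]{lrv23}. What we have not seen elsewhere is the use of Lemma \ref{reflect} to build the chain. This is what makes symmetry and transitivity unnecessary.

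Section \ref{prelim} contains the definitions. Section \ref{moving} constructs the model $P$, and Section \ref{comparing} proves (\ref{intro-canon}) and (\ref{intro-sym}). Readers who know \cite{bgkv} can begin with Section \ref{moving}.

\section{Notation and prerequisites}\label{prelim}

The setting and the definitions are those of \cite{bgkv}.

\begin{hypothesis}
  $(K, \prec)$ is an AEC with amalgamation, joint embedding, and no maximal models.
\end{hypothesis}

\subsection{The monster model}

Let $\sea$ be the monster model of $K$. A \emph{set} is a subset of $\sea$, and a \emph{model} is an $M \in K$ with $M \prec \sea$. We use the following standard facts freely:

\begin{itemize}
  \item For models, $M \subseteq N$ implies $M \prec N$.
  \item The union of an increasing chain of models is a model.
  \item Every set $A$ lies in a model of size at most $|A| + \LS(K)$.
  \item Every isomorphism between models extends to an automorphism of $\sea$.
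\end{itemize}

The automorphisms of $\sea$ that fix $C$ pointwise form the group $\Aut_C(\sea)$. We write $A \equiv_C B$ if $f[A] = B$ for some $f \in \Aut_C(\sea)$.

\begin{mydef}
  Let $M \prec N$ with $\|M\| \ge \LS(K)$. We call $N$ \emph{universal over $M$} if every set of size at most $\|M\|$ is mapped into $N$ by some member of $\Aut_M(\sea)$.
\end{mydef}

Such an $N$ always exists. Up to isomorphism over $M$ there is only a set of extensions of $M$ of size $\|M\|$, and we can let $N$ contain one of each kind. We put no bound on $\|N\|$, so no stability is involved.

\subsection{Independence relations}

\begin{mydef}
  An \emph{independence relation} is a relation $A \nf_M N$, where $A$ is a set and $M \prec N$ are models, with the following properties:
  \begin{itemize}
    \item Invariance: it is preserved by automorphisms of $\sea$.
    \item Monotonicity: $A \nf_M N$ implies $A' \nf_M N'$ whenever $A' \subseteq A$ and $M \prec N' \prec N$.
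    \item Base monotonicity: $A \nf_M N$ implies $A \nf_{M'} N$ whenever $M \prec M' \prec N$.
  \end{itemize}
\end{mydef}

For a model $M$, such a relation may also satisfy:

\begin{itemize}
  \item $(E)_M$ Existence and extension: $A \nf_M M$ for every $A$. If $A \nf_M N$ and $N \prec N'$, then $A' \nf_M N'$ for some $A' \equiv_N A$.
  \item $(U)_M$ Uniqueness: if $f \in \Aut_M(\sea)$, $A \nf_M N$, and $f[A] \nf_M N$, then some member of $\Aut_N(\sea)$ agrees with $f$ on $A$.
  \item $(L)$ Local character: for each cardinal $\alpha$ there is a regular cardinal $\kappa_\alpha$ with the following property. If $\mu \ge \kappa_\alpha$ is regular, $(M_i)_{i \le \mu}$ is an increasing continuous chain of models, and $|A| = \alpha$, then $A \nf_{M_i} M_\mu$ for some $i < \mu$.
\end{itemize}

We write $(U)$ when $(U)_M$ holds for all $M$.

\begin{remark}
  We use $(E)_M$ only through this immediate consequence: for every set $A$ and every $N \succ M$, some $A' \equiv_M A$ satisfies $A' \nf_M N$. By monotonicity, $(L)$ applies whenever $|A| \le \alpha$. The chains to which we apply it can be made strictly increasing, since $K$ has no maximal models.
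\end{remark}

\section{Moving sets into a model}\label{moving}

In this section $\nf$ is an independence relation, and we make no use of existence or extension. We start with the fact that uniqueness implies nonsplitting.

\begin{lem}\label{nonsplit}
  Assume $(U)_M$, and let $C \nf_M N$. Suppose $M \prec N_0 \prec N$, $f \in \Aut_M(\sea)$, and $f[N_0] \subseteq N$. Then some $g \in \Aut_C(\sea)$ agrees with $f$ on $N_0$.
\end{lem}
\begin{proof}
  Monotonicity gives $C \nf_M f[N_0]$ and $C \nf_M N_0$. Applying $f$ to the latter gives $f[C] \nf_M f[N_0]$. By $(U)_M$, some $h \in \Aut_{f[N_0]}(\sea)$ agrees with $f$ on $C$. Take $g := h^{-1} \circ f$.
\end{proof}

Next, the union of a chain of universal extensions can absorb itself together with any small set.

\begin{lem}\label{self}
  Let $\theta$ be a limit ordinal. Let $(P_j)_{j \le \theta}$ be an increasing continuous chain of models with $\|P_0\| \ge \LS(K)$ and $P_{j+1}$ universal over $P_j$ for all $j < \theta$. If $k < \theta$ and $|B| \le \|P_0\|$, then $f[P_\theta \cup B] \subseteq P_\theta$ for some $f \in \Aut_{P_k}(\sea)$.
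\end{lem}
\begin{proof}
  For $k \le j \le \theta$ we define increasing chains of models $Q_j$ and of $K$-embeddings $f_j : Q_j \to P_j$. Start with the identity on $Q_k := P_k$, and take unions at limits. Given $f_j$, we have $\|Q_j\| \le \|P_j\|$, so there is a model $Q_{j+1} \supseteq Q_j \cup P_j \cup B$ of size $\|P_j\|$. Extend $f_j$ to an automorphism $h$ of $\sea$. By universality, some $h' \in \Aut_{P_j}(\sea)$ maps $h[Q_{j+1}]$ into $P_{j+1}$. Then $f_{j+1} := (h' \circ h) \upharpoonright Q_{j+1}$ extends $f_j$.

  In the end $Q_\theta \supseteq P_\theta \cup B$, so any automorphism extending $f_\theta$ will do.
\end{proof}

Local character lets us combine the two lemmas.

\begin{lem}\label{reflect}
  Assume $(U)$ and $(L)$. For every model $M$ and cardinal $\lambda$ there is a model $P \succ M$ such that, for all sets $B$ and $C$ of size at most $\lambda$, there are $B'$ and $B''$ with
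  \[
    B \equiv_P B' \equiv_C B'' \subseteq P. \tag{$\ast$}
  \]
\end{lem}
\begin{proof}
  Let $\theta := \kappa_\lambda$. Take a chain $(P_j)_{j \le \theta}$ as in Lemma \ref{self} with $M \prec P_0$ and $\|P_0\| \ge \lambda$, and let $P := P_\theta$.

  Let $B$ and $C$ be given. By $(L)$, $C \nf_{P_k} P$ for some $k < \theta$. By Lemma \ref{self}, some $f \in \Aut_{P_k}(\sea)$ maps $P \cup B$ into $P$. By Lemma \ref{nonsplit}, with base $P_k$ and $N_0 = N = P$, some $g \in \Aut_C(\sea)$ agrees with $f$ on $P$. Put $B'' := f[B]$ and $B' := g^{-1}[B'']$. Then $g^{-1} \circ f$ witnesses $B \equiv_P B'$, and $g$ witnesses $B' \equiv_C B''$.
\end{proof}

\section{Comparing two independence relations}\label{comparing}

Existence and extension provide a copy of $N$ that is independent from a given model $D$. The main point is that this copy can be found inside a model chosen \emph{before} $D$.

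\begin{lem}\label{inside}
  Assume $\nf$ has $(E)_M$, $(U)$, and $(L)$. For every $N \succ M$ and cardinal $\alpha$ there is a model $P \succ M$ with the following property. For every model $D \succ M$ of size at most $\alpha$, there is $N' \equiv_M N$ with $N' \prec P$ and $N' \nf_M D$.
\end{lem}
\begin{proof}
  Let $\kappa := \kappa_\alpha$ and $\lambda := \kappa + \alpha + \|N\| + \LS(K)$. Let $P$ be given by Lemma \ref{reflect} for $M$ and $\lambda$. The conclusion depends only on the $\equiv_M$-class of $N$, so by $(E)_M$ we may assume $N \nf_M P$.

  We choose an increasing continuous chain of models $(M_i)_{i \le \kappa}$, all of size at most $\lambda$, with $M_0 = M$. Along with it we choose models $N_i$, $M_i'$ and automorphisms $g_i \in \Aut_{M_i}(\sea)$ such that for all $i < \kappa$:
  \begin{enumerate}
    \item\label{c1} $N_i \equiv_P N$ and $g_i[N_i] \subseteq P$.
    \item\label{c2} $M_i \cup N_i \subseteq M_i'$ and $M_i' \cup g_i[M_i'] \subseteq M_{i+1}$.
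  \end{enumerate}

  \emph{This is possible.} Given $M_i$, apply $(\ast)$ with $B = N$ and $C = M_i$ to get $N_i$ and $g_i$ as in (\ref{c1}). Then pick $M_i'$ and $M_{i+1}$ of size at most $\lambda$ as in (\ref{c2}). At limits take unions, which have size at most $\lambda$ because $\kappa \le \lambda$.

  \emph{This is enough.} Each $N_i' := g_i[N_i]$ satisfies $N_i' \equiv_M N$ and $M \subseteq N_i' \subseteq P \cap M_\kappa$. Given $D$, we show that $N_i' \nf_M D$ for some $i$.

  By $(\ast)$ with $B = D$ and $C = M_\kappa$, some automorphism fixing $P \cap M_\kappa$ pointwise maps $D$ into $P$. It fixes $M$ and every $N_i'$, so by invariance we may assume $D \prec P$. For every $i$, (\ref{c1}) and invariance give $N_i \nf_M P$, and hence $N_i \nf_M D$.

  By $(L)$, there is $i < \kappa$ with $D \nf_{M_i} M_\kappa$. By (\ref{c2}) and Lemma \ref{nonsplit}, some $g \in \Aut_D(\sea)$ agrees with $g_i$ on $M_i'$. Thus $g$ fixes $M$ and $D$ and sends $N_i$ to $N_i'$. Applying $g$ to $N_i \nf_M D$ gives $N_i' \nf_M D$.
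\end{proof}

From now on, $\nf^1$ and $\nf^2$ are independence relations.

\begin{lem}\label{common}
  Assume that $\nf^1$ has $(E)_M$ and that $\nf^2$ has $(E)_M$, $(U)$, and $(L)$. For all models $R, N \succ M$ there is $R' \equiv_M R$ such that
  \[
    R' \nf^1_M N, \qquad R' \nf^2_M N, \qquad N \nf^2_M R'.
  \]
\end{lem}
\begin{proof}
  Let $P$ be given by Lemma \ref{inside} for $\nf^2$, $N$, and $\alpha := \|R\| + \LS(K)$. For $\ell = 1, 2$, use $(E)_M$ to find $R_\ell \equiv_M R$ with $R_\ell \nf^\ell_M P$. Let $D \supseteq R_1 \cup R_2$ be a model of size at most $\alpha$. By the choice of $P$, there is $N' \equiv_M N$ with $N' \prec P$ and $N' \nf^2_M D$.

  Monotonicity gives $R_1 \nf^1_M N'$, $R_2 \nf^2_M N'$, and $N' \nf^2_M R_1$. Since $R_1 \equiv_M R_2$, Lemma \ref{nonsplit} applied to $N' \nf^2_M D$ gives $R_1 \equiv_{N'} R_2$. So $R_1 \nf^2_M N'$ as well. Let $R'$ be the image of $R_1$ under a member of $\Aut_M(\sea)$ that sends $N'$ to $N$.
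\end{proof}

\begin{thm}[Canonicity of forking]\label{canon}
  Let $M$ be a model. Assume:
  \begin{itemize}
    \item $\nf^1$ has $(E)_M$ and $(U)_M$.
    \item $\nf^2$ has $(E)_M$, $(U)$, and $(L)$.
  \end{itemize}
  Then for every set $A$ and every $N \succ M$, we have $A \nf^1_M N$ if and only if $A \nf^2_M N$.

  Consequently, any two independence relations with existence, extension, uniqueness, and local character are equal.
\end{thm}
\begin{proof}
  Apply Lemma \ref{common} to $N$ and a model $R \supseteq M \cup A$. By monotonicity, we get $A' \equiv_M A$ with both $A' \nf^1_M N$ and $A' \nf^2_M N$. Suppose $A \nf^\ell_M N$ for one $\ell \in \{1, 2\}$. Then $(U)_M$ for $\nf^\ell$ gives $A \equiv_N A'$, so by invariance $A \nf^\ell_M N$ for both values of $\ell$.
\end{proof}

The third conclusion of Lemma \ref{common} has not been used so far. It recovers the symmetry part of \cite[Corollary 5.18]{bgkv}.

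\begin{cor}[Symmetry]\label{sym}
  Assume $\nf$ has $(E)_M$, $(U)$, and $(L)$. If $A \nf_M N$, then $N \nf_M M'$ for some model $M' \supseteq M \cup A$.
\end{cor}
\begin{proof}
  Apply Lemma \ref{common}, with both relations equal to $\nf$, to $N$ and a model $R \supseteq M \cup A$. We get $R' \succ M$ and $A' \subseteq R'$ with $A' \equiv_M A$, $A' \nf_M N$, and $N \nf_M R'$. By $(U)_M$, some $g \in \Aut_N(\sea)$ sends $A'$ to $A$. Take $M' := g[R']$.
\end{proof}

\section{Conclusion}

The proof uses existence and extension only over the one model $M$, and it never uses base monotonicity. Uniqueness over other bases enters only through Lemma \ref{nonsplit}. Uniqueness of $\nf^1$ is needed only for the implication from $\nf^1$ to $\nf^2$. So, over $M$, the relation $\nf^2$ is contained in every independence relation with $(E)_M$.

Like the original proof, ours is not local in the cardinal. The model $P$ may be much larger than $A$ and $N$, and local character is applied to infinite sets even when $A$ is a single element. We therefore do not obtain a new proof of the results of \cite{bgkv} on good frames, and we leave the following question about the method.

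\begin{question}
  Can Lemmas \ref{reflect} and \ref{inside} be adapted to a relation that is defined only for single elements and for models of one fixed size?
\end{question}

\end{document}
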